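\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{pro}{\sc Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{\sc Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\dl}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short construction of singular solutions]
{A short construction of singular solutions\\ to $k$-Hessian equations\\
with fast-growing nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, under weaker assumptions, of the theorem of do \'O,
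Shamarova, and da Silva on the existence and sharp asymptotics of a radial
singular solution to a $k$-Hessian equation in a ball. When the logarithm of
the nonlinear term is taken as the independent variable, the equation becomes
a planar system in which the nonlinearity survives only as one small
coefficient. A quadratic Lyapunov function then yields the solution and the
remainder estimate at once. We also show that a third-derivative condition,
present in the full list of hypotheses of that theorem but absent from the
abridged list, cannot be dropped unless the asymptotic formula is modified.
\end{abstract}

\maketitle

{\footnotesize
\noindent{\bf Keywords:} $k$-Hessian equation; singular solution; asymptotic
representation; Lyapunov function; Liouville-Bratu-Gelfand problem

\noindent{\bf 2020 MSC:} 34B15, 34E10, 35A24, 35J62, 35J92

}

\section{Introduction}

The subject of this note is the Dirichlet problem
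\begin{equation}\label{hess}
\begin{cases}
S_k(D^2w)=\la\,e^{f(-w)} & \text{in } B,\\
w<0 & \text{in } B,\\
w=0 & \text{on } \partial B.
\end{cases}
\end{equation}
Here $B$ is the unit ball of $\mathbb R^d$, $d>2k$, $S_k(D^2w)$ is the $k$-th
elementary symmetric function of the eigenvalues of $D^2w$, $\la>0$, and $f$
grows to infinity. The main theorem of do \'O, Shamarova, and da Silva
\cite{DSS} provides a radial singular solution to \eqref{hess} and describes it
near the origin. Our purpose is to prove that theorem by a short and elementary
argument.

\subsection{Singular solutions to Gelfand-type problems}
For $f(u)=u$, the radial problem can be studied in a phase plane. This was done
in \cite{Gel,JL} for the Laplacian and in \cite{JS} for a class of operators
containing the $k$-Hessian. For other $f$, the scaling invariance is lost and
the singular solution is in general not explicit. In the Laplacian case, it was
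constructed in \cite{M15} for perturbations of $e^u$, in \cite{KW} for
$e^{u^p}$, and in \cite{GG} for iterated exponentials. General supercritical
nonlinearities were treated in \cite{M18,MN} by means of a generalized Emden
transformation, with an $o(1)$ error in the transformed variable; see \cite{FI}
for quantitative errors in a subcritical range. The theorem of \cite{DSS}
covers a general $f$ and a quasilinear operator simultaneously, and it
specifies the order of the remainder.

\subsection{Setting: the operator and the nonlinearity}
Following \cite{DSS}, we work with the radial problem
\begin{equation}\label{P}\tag{$P_\la$}
\begin{cases}
L(u)+\la\,e^{f(u)}=0, & 0<r<1,\\
u>0, & 0<r<1,\\
u(1)=0,
\end{cases}
\qquad L(u)=r^{-\gm}\big(r^\al|u'|^\beta u'\big)',
\end{equation}
and put $\te=\gm+2+\beta-\al$. A solution $u\in C^2(0,1]$ is called
\emph{singular} if $u(r)\to+\infty$ as $r\to0+$. For
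$(\al,\beta,\gm)=(d-k,k-1,d-1)$ and a decreasing $u$, the function
$w(x)=-u(|x|)$ satisfies $S_k(D^2w)=-\frac1d\binom dk L(u)$. Hence \eqref{P} is
the radial form of \eqref{hess}, up to a constant factor in $\la$. The choice
$(\al,\beta,\gm)=(d-1,p-2,d-1)$ gives the $p$-Laplacian.

Let $g$ be the inverse of $f$ near $+\infty$. We write $A=O(A')$ if eventually
$|A|\le C|A'|$, and $A\sim A'$ if $A/A'\to1$. The assumptions are as follows.
\begin{itemize}
\item[(H1)] $f\in C[0,+\infty)$ and $\lim_{u\to+\infty}f(u)=+\infty$. Near
$+\infty$, $f$ is of class $C^2$ and $f'>0$.
\item[(H2)] Whenever $s\sim t\to+\infty$, it holds that $g'(s)\sim g'(t)$ and
$\sup_{\sigma\ge s}|g''(\sigma)|=O(g''(t))$.
\item[(H3)] $\al>\beta+1>0$ and $\te>0$.
\item[(H4)] $g$ is of class $C^3$ near $+\infty$, and
$g'''(t)\big(1+(\ln g'(t))^2\big)=O(g''(t))$ as $t\to+\infty$.
\end{itemize}

\subsection{Results and comparison with the original theorem}

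\begin{thm}\label{main}
Let {\rm(H1)--(H4)} hold. Then, for some $\la^*>0$, problem \eqref{P} with
$\la=\la^*$ has a singular solution $u^*$ such that, as $r\to0+$,
\begin{equation}\label{as}
\begin{aligned}
u^*(r)&=g(Z(r))+O\big(g''(\ln r^{-\te})\big),\\
Z(r)&=\ln\{\te^{\beta+1}(\al-\beta-1)\}-\ln\la^*-\te\ln r+(\beta+1)\ln G(\tau),
\end{aligned}
\end{equation}
where $\tau=\ln\frac{\beta+1}{\la^*r^\te}$ and
\begin{equation}\label{G1}
G(\tau)=g'(\tau)+(\beta+1)\,g''(\tau)\ln g'(\tau).
\end{equation}
\end{thm}

This is the conclusion of \cite[Theorem 1.1]{DSS} under less than the full
hypotheses (A1)--(A6) of \cite[Theorem 2.1]{DSS}. Indeed, (A1) implies (H1);
(A3) and (A5)-(b) together are (H2); (A6) implies (H3); and (H4) is part of
(A5)-(a). Conditions (A2), (A4) and the bound on the fourth derivative of $g$
are not needed.

The same proof gives a version that involves no third derivative.

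\begin{thm}\label{second}
Let {\rm(H1)--(H3)} hold. Then the conclusion of Theorem \ref{main} is valid
with \eqref{G1} replaced by
\begin{equation}\label{G2}
G(\tau)=g'\big(\tau+(\beta+1)\ln g'(\tau)\big).
\end{equation}
\end{thm}

The introduction of \cite{DSS} states the theorem under an abridged list of
hypotheses, numbered (1)--(6). That list implies (H1)--(H3), so Theorem
\ref{second} applies to it. It does not imply (H4), and we show in Proposition
\ref{counter} that under (1)--(6) alone the representation with \eqref{G1} can
be false. Thus, for the abridged list, the change from \eqref{G1} to \eqref{G2}
is a correction of the statement.

\subsection{Methods}
In \cite{DSS}, the expansion is guessed in advance and substituted into the
equation. The error is split into five terms, the linear part is inverted by
three different formulas depending on a discriminant, and the second iterate of
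the resulting map is shown to be a contraction in a weighted space.

We use no approximate solution. For a decreasing solution to $L(u)+e^{f(u)}=0$,
consider
\begin{equation}\label{milne}
P=-r\,u'f'(u),\qquad Q=\frac{r^{\gm+1}e^{f(u)}}{r^\al|u'|^{\beta+1}}
\end{equation}
as functions of $z=f(u)$. They satisfy a planar system in which $f$ appears
only through the coefficient $g''(z)/g'(z)$, and one differential inequality
produces a solution whose distance from a constant is $O(g''/g')$. The radius
is recovered from $P$, $Q$, and $z$ by an algebraic identity. Representation
\eqref{as} is that identity solved for $z$, so it never has to be
differentiated.

The quantities \eqref{milne} are analogs of Milne's variables from the theory
of stellar structure \cite{Ch}. For $k$-Hessian equations with weighted power
nonlinearities, such variables were used in \cite{SV,MSV,DSaS}, with $\ln r$ as
the time, to obtain Lotka--Volterra systems and singular solutions. Exchanging
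the dependent and independent variables is a classical device, as are quadratic
Lyapunov functions. The continuation up to the boundary follows the idea of
\cite[Proposition 2.2]{DSS}. What we add is the observation that, with $f(u)$
as the time, these tools give the sharp remainder directly.

\subsection{Structure of the note}
Section \ref{s2} contains the complete proof of Theorems \ref{main} and
\ref{second}. Section \ref{s3}, which is not needed for that proof, contains
the counterexample.

\section{Construction of the singular solution}\label{s2}

\subsection{Notation and a useful lemma}
Throughout this section, (H1)--(H3) are in force, and
\[
m=\beta+1,\qquad \dl=\al-\beta-1,\qquad \eps=\frac{g''}{g'}=(\ln g')'.
\]
Thus $m,\dl,\te>0$ and $\gm+1=\te+\dl$.

\begin{lem}\label{small}
As $t\to+\infty$, we have $\eps(t)\to0$ and, consequently, $\ln g'(t)=o(t)$.
\end{lem}

\begin{proof}
There is $\xi\in(t-1,t)$ with $\eps(\xi)=\ln\{g'(t)/g'(t-1)\}$. By (H2), this
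number tends to zero and $\eps(t)=O(\eps(\xi))$.
\end{proof}

\subsection{A planar system in a neighborhood of infinity}
Consider the system
\begin{equation}\label{sys}
P'=\frac{\dl-Q}{m}-\eps(z)P,\qquad Q'=\frac QP\,(P+Q-\te-\dl)
\end{equation}
for functions of $z$. We first solve it, and then convert its solution into a
singular solution.

\begin{pro}\label{orbit}
System \eqref{sys} has a solution with $P,Q>0$ on some half-line $[T,+\infty)$
such that
\begin{equation}\label{est}
|P(z)-\te|+|Q(z)-\dl|=O(\eps(z))\quad\text{as } z\to+\infty.
\end{equation}
\end{pro}

\begin{proof}
Put $x=P-\te$, $y=Q-\dl$, and $a=\dl/\te$. For small $(x,y)$, the system reads
\[
x'=-\frac ym+O(\eps),\qquad y'=a(x+y)+O(x^2+y^2).
\]
Therefore, the positive definite form $V=y^2+(y+ma\,x)^2+2ma\,x^2$ satisfies
\[
V'=2a\,(y^2+ma\,x^2)+O\big(V^{3/2}+|\eps|V^{1/2}\big).
\]
By Young's inequality, there are $\rho,\kappa,C>0$ such that in the ellipse
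$D=\{V\le\rho\}$ we have $P,Q>0$ and $V'\ge2\kappa V-C\eps^2$. For large $z$ we
also have $2|\eps|\le\kappa$, and then $E=(g')^2V$ satisfies
\[
E'=(g')^2(V'+2\eps V)\ge\kappa E-C(g'')^2 .
\]

For a large integer $n$, solve the system backward from $x(n)=y(n)=0$. If $z$
is large and this solution stays in $D$ on $[z,n]$, the last inequality and
(H2) give
\[
E(z)\le C\int_z^n e^{-\kappa(s-z)}g''(s)^2\,ds\le M g''(z)^2,
\quad\text{that is,}\quad V(z)\le M\eps(z)^2,
\]
with $M$ independent of $z$ and $n$. Fix $T$ so large that the above holds for
$z\ge T$ and that $M\eps^2<\rho$ on $[T,+\infty)$. Then the solution cannot
reach $\partial D$ at any $z\ge T$. Hence it exists on all of $[T,n]$ and obeys
$V\le M\eps^2$ there. These solutions and their derivatives are bounded
uniformly in $n$. By the Arzel\`a--Ascoli theorem, a subsequence converges
locally uniformly to a solution on $[T,+\infty)$ with $V\le M\eps^2$.
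\end{proof}

\begin{pro}\label{local}
Let $(P,Q)$ be as in Proposition \ref{orbit}, and define $r=r(z)>0$ by
\begin{equation}\label{radius}
r^\te=P^m\,Q\,g'(z)^m e^{-z}.
\end{equation}
Then $r(z)$ decreases to zero, and the formula $u(r(z))=g(z)$ defines a
$C^2$-solution to $L(u)+e^{f(u)}=0$ on $(0,r(T)]$, with $u'<0$ and
$u(0+)=+\infty$.
\end{pro}

\begin{proof}
By \eqref{sys}, $m\,\frac{d}{dz}\ln(Pg')=(\dl-Q)/P$. Hence \eqref{radius} gives
\[
\te\,\frac{d\ln r}{dz}=\frac{\dl-Q}{P}+\frac{P+Q-\te-\dl}{P}-1=-\frac\te P .
\]
Since $P$ is positive and bounded, $r(z)$ decreases to zero. So $u$ is well
defined, $u(0+)=+\infty$, and $-ru'(r)=Pg'(z)>0$; in particular, $u\in C^2$.
For $W=r^\al(-u')^m=r^\dl(Pg')^m$, we find
\[
\frac{d\ln W}{dz}=-\frac\dl P+\frac{\dl-Q}{P}=-\frac QP .
\]
Dividing this by $\frac{d\ln r}{dz}=-\frac1P$ and using \eqref{radius}, we
obtain
\[
r\,\frac{dW}{dr}=QW=r^{\dl+\te}e^z=r^{\gm+1}e^{f(u)},
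\]
which is the required equation.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{second}}

\begin{proof}
\textit{Step 1. Continuation to the boundary.}
Set $f(u)=f(0)$ for $u<0$. By Peano's theorem, continue the pair $(u,W)$ from
Proposition \ref{local} to the right of $r(T)$ as a maximal solution to
\[
u'=-(r^{-\al}W)^{1/m},\qquad W'=r^\gm e^{f(u)}.
\]
Since $W$ increases and $u$ decreases, $W$ stays positive and $e^{f(u)}$ stays
between two positive constants. Hence the solution exists for all $r\ge r(T)$,
and $W\ge c\,r^{\gm+1}$ there for some $c>0$. It follows that
$u'\le-c^{1/m}r^{\te/m-1}$, so $u\to-\infty$ as $r\to+\infty$. Thus $u$ has
exactly one zero $R>0$, and $u^*(r)=u(Rr)$ is a singular solution to \eqref{P}
with $\la^*=R^\te$.

\smallskip
\textit{Step 2. Asymptotic representation.}
Let $r\to0+$, and put $z=f(u^*(r))$ and $b=\ln\{\te^m\dl/m\}$. In this
notation, $Z=\tau+b+m\ln G(\tau)$. On the other hand, \eqref{radius} reads
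$\la^*r^\te=P^mQ\,g'(z)^me^{-z}$, so by \eqref{est},
\begin{equation}\label{key}
z=\tau+b+m\ln g'(z)+O(\eps(z)).
\end{equation}
By Lemma \ref{small}, $z\sim\tau$ and $h:=m\ln g'(\tau)=o(\tau)$. Every point
$\xi$ at which we evaluate a derivative of $g$ below satisfies $\xi\sim\tau$,
so (H2) gives $g'(\xi)\sim g'(\tau)$ and $g''(\xi)=O(g''(\tau))$. In
particular, \eqref{key} yields $z=\tau+h+O(1)$, and by the mean value theorem,
\[
g'(z)=g'(\tau+h)+O(g''(\tau)).
\]
If (H4) holds, then, in addition, for some $\xi$ between $\tau$ and $\tau+h$,
\[
g'(\tau+h)-g'(\tau)-h\,g''(\tau)=\tfrac12\,g'''(\xi)h^2=O(g''(\tau)),
\]
because $h=m\ln g'(\xi)+o(1)$. Thus, in the setting of either theorem,
\[
G(\tau)=g'(z)+O(g''(\tau))=g'(z)\big(1+O(\eps(\tau))\big).
\]
Hence $G(\tau)>0$ for small $r$, and \eqref{key} becomes $z=Z+O(\eps(\tau))$.
Applying the mean value theorem once more, we get
\[
u^*(r)=g(z)=g(Z)+O\big(g'(\tau)\eps(\tau)\big)=g(Z)+O(g''(\tau)).
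\]
Finally, $g''(\tau)=O(g''(\ln r^{-\te}))$ by (H2). This proves \eqref{as}.
\end{proof}

\begin{rem}
For $f(u)=u$, we have $\eps\equiv0$ and $(P,Q)\equiv(\te,\dl)$. Then
\eqref{radius} returns the explicit solution $u^*(r)=-\te\ln r$,
$\la^*=\te^{\beta+1}(\al-\beta-1)$ of \cite[Corollary 1.1]{DSS}.
\end{rem}

\section{The role of assumption (H4)}\label{s3}

The abridged hypotheses of \cite[Subsection 1.2]{DSS} amount to the following:
\begin{itemize}
\item[(1)] $f$ is smooth and increases to $+\infty$;
\item[(2)] $|g''|$ decreases to zero;
\item[(3)] $f\big(g(t)+O(g''(t))\big)\sim t$;
\item[(4)] $g'(s)\sim g'(t)$ and $g''(s)=O(g''(t))$ whenever
$s\sim t\to+\infty$;
\item[(5)] $f'\to+\infty$ and $f''(f')^{-2}(\ln f')^2\to0$;
\item[(6)] $\gm+1>\al>\beta+1\ge1$.
\end{itemize}
Conditions (1) and (5) give (H1), conditions (2) and (4) give (H2), and (6)
gives (H3). In \cite[Lemma 2.1]{DSS}, the bounds on $g'''$ are deduced from (5)
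by L'H\^opital's rule, but that step presupposes that the quotient of the
derivatives has a limit. The next result shows that the gap cannot be filled.

\begin{pro}\label{counter}
Let $\al,\beta,\gm$ satisfy {\rm(6)}. There is a function $f$ satisfying
{\rm(1)--(5)} such that, for every $\la^*>0$, no singular solution to \eqref{P}
with $\la=\la^*$ has the form \eqref{as} with $G$ given by \eqref{G1}.
\end{pro}

\begin{proof}
We write $A\asymp A'$ if $A/A'$ lies between two positive constants. Let
$t_n=4^n$ and $s_n=t_n+1/t_n$, $n\ge0$. Take a smooth decreasing function
$\phi$ on $[1,+\infty)$ with $\phi(t_n)=t_n^{-2}$ and
$\phi(s_n)=\frac12t_n^{-2}$, so that $\phi(t)\asymp t^{-2}$. Define $g$ by
$g(1)=0$ and $g'(t)=\int_t^{+\infty}\phi(s)\,ds$, and let $f=g^{-1}$. Then
\[
g'(t)\asymp t^{-1},\qquad -g''(t)\asymp t^{-2},\qquad -\eps(t)\asymp t^{-1}.
\]
Conditions (1), (2), and (4) follow at once. So does (5), since $f'=1/g'$ and
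$f''/(f')^2=-\eps$ at corresponding points. Condition (3) holds because
$g(t)+O(t^{-2})$ lies between $g(t-1)$ and $g(t+1)$ for large $t$.

As a function of $\tau$, with $b$ as in Step 2 above,
\[
Z=\tau+b+m\ln g'(\tau)+m\ln\{1+m\,\eps(\tau)\ln g'(\tau)\}.
\]
Here $g'$ decreases, while $\eps(\tau)\ln g'(\tau)\asymp\tau^{-1}\ln\tau$, and
the value of $\eps\ln g'$ at $s_n$ is $\frac12+o(1)$ times its value at $t_n$.
Since also $Z\sim\tau$, there are $c_1,c_2>0$ such that, for large $n$,
\[
Z\big|_{\tau=t_n}^{\tau=s_n}\le\frac{1-c_1\ln t_n}{t_n},
\qquad\text{and hence}\qquad
g(Z)\big|_{\tau=t_n}^{\tau=s_n}\le-c_2\,\frac{\ln t_n}{t_n^2}.
\]
The remainder in \eqref{as} is $O(t_n^{-2})$ at both points. So a function of
the form \eqref{as} is smaller at $\tau=s_n$ than at $\tau=t_n$ for large $n$,
and therefore it is not decreasing in $r$.

However, every singular solution decreases in $r$. Indeed,
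$r^\al|u'|^\beta u'$ is strictly decreasing, so $u'(r_1)\ge0$ would force
$u'>0$ on $(0,r_1)$, contrary to $u(0+)=+\infty$.
\end{proof}

\end{document}
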